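# Global creation and Arrhenius lifetime of feedback-stabilized spinor condensate domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that weak imaging and feedback can hold a domain wall in a miscible two-component condensate, but backaction heating has left its long-time fate open. We settle this question for the exact many-body dynamics of $N$ atoms on a finite chain, at large $N$ and for any nonzero detection efficiency and optical resolution. Instantaneous linear feedback always destroys the condensate within a time $O(N\ln N)$. A suitably filtered, spin-symmetric loop instead takes every initial state to a domain wall in a time polylogarithmic in $N$. The mean number of excited atoms then stays of order one forever. We find the critical gain and prove matching upper and lower bounds on the rate at which the wall reverses. For a weak probe this rate is $\exp(-N\Delta/T)$, with an explicit barrier $\Delta$ and loop temperature $T$.

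## I. Introduction

A monitored quantum gas is an open system whose reservoir can be programmed. The light that disturbs the atoms also produces a record, and a potential computed from that record acts as a new interaction. Such an interaction is useful only if the order it creates outlives the heating that accompanies it.

Hurst and Spielman [1] found in stochastic mean-field simulations that feedback creates a domain wall of spontaneously chosen orientation in a miscible condensate. They left open the control of heating, the effect of detector inefficiency, and whether local feedback is described by changed interaction parameters. The closest later work, by Hurst, Guo and Spielman [2], introduced low-pass filters and local gains and mapped a magnetic phase diagram. It too used stochastic mean-field simulations, and the energy still rose slowly in its cooling runs.

Feedback cooling has been studied in mean-field theory [3], in linearized theory about the ground state [4], and by many-body numerics [5]. Filtered feedback is also known to drive symmetry breaking in collective models [6]. To our knowledge, none of this work proves that a wall forms, bounds the heating for all times, or determines the wall's lifetime.

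We prove all three without a mean-field or Gaussian approximation. The filter comes from Ref. [2], and our design choice is to match its time constants to attractive gains. The stored signal then behaves as a thermal degree of freedom, an idea that appears for other systems in Refs. [7]. The proofs use the exact phase-space calculus of Ref. [8] and adapt classical ideas on dissipation-induced instability [9], escape from saddles [10] and rare transitions [11]. They are given in the Supplementary Material.

## II. Model

### A. Measurement

As in Ref. [1], the atoms occupy a grid $x_j$, $j=1,\dots,M$. We take $M$ even, with $N/2$ atoms in each spin state $\sigma=\pm$. Write $\alpha=(\sigma,j)$ and collect the site occupations in a vector $\hat n$.

Spin-resolved phase-contrast imaging continuously measures the operators $\hat A=\sqrt{\gamma/N}\,P^{1/2}\hat n$. Here $0<\gamma\le1$ is the probe strength and $P$ is any real positive definite matrix. This includes the momentum cutoff of Ref. [1]. That cutoff gives $u\cdot Pu\propto\sum_\sigma\int_{-k_c}^{k_c}|\sum_j u_{\sigma j}e^{ikx_j}|^2dk$, which is positive for every $k_c>0$ and $u\neq0$.

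At efficiency $\eta\in(0,1]$ the record is

$$dy=\frac{\langle\hat n\rangle}{N}\,dt+\frac{P^{-1/2}\,dW}{\sqrt{4\eta\gamma N}},\tag{1}$$

where $W$ is a vector of independent Wiener processes.

### B. System dynamics

With $\hbar=1$, the Hamiltonian is

$$\hat H=\sum_\sigma \hat b_\sigma^\dagger h^0_\sigma\hat b_\sigma+\frac1{2N}:\!\hat n\cdot U\hat n\!: .$$

The matrix $h^0_\sigma$ contains a static potential and nearest-neighbor hopping $-J<0$, with open ends. For a density vector $\nu$, let $n_j=\nu_{+j}+\nu_{-j}$ and $s_j=\nu_{+j}-\nu_{-j}$. Then $\nu\cdot U\nu=\sum_j(u_0n_j^2+u_2s_j^2)$, and the gas is miscible for $u_0,u_2>0$.

Under a feedback potential $V$, the conditional state obeys [12]

$$d\rho=-i[\hat H+V\!\cdot\hat n,\rho]\,dt+\sum_\alpha\Big(\mathcal D[\hat A_\alpha]\rho\,dt+\sqrt\eta\,\{\hat A_\alpha-\langle\hat A_\alpha\rangle,\rho\}\,dW_\alpha\Big),\tag{2}$$

where $\mathcal D$ is the Lindblad dissipator.

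All parameters are held fixed as $N$ grows. The positive constants $c,C,q,N_0$ may depend on these parameters, but not on $N$, time or the initial state.

## III. Measurement backaction under instantaneous feedback

The continuous-time limit of the rule in Ref. [1] has the form $V\,dt=-G'dy$ for a real matrix $G'$. No rule of this form preserves a condensate. Consider the bond coherence $\hat B=(\hat b^\dagger_{\sigma j}\hat b_{\sigma,j+1}+\mathrm{h.c.})/N$, which is of order one for a condensed wall of either orientation.

**Proposition 1.** For every $G'$ and every initial state, the record-averaged coherence satisfies

$$\int_0^\infty\langle\hat B\rangle_t^2\,dt\le\frac{\pi^2MN\ln N}{\gamma p_0},$$

where $p_0$ is the smallest eigenvalue of $P$.

The proof (Sec. A) uses only the measurement of $\hat S_z$, so the same scaling holds when the total density is not imaged.

## IV. Feedback-stabilized domain wall

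### A. The filtered loop

Choose a positive definite gain matrix $G$ and a rate $\kappa>0$, and put $K=\kappa P$. The controller is

$$V=-G\varepsilon,\qquad d\varepsilon=G^{-1}K\,(dy-\varepsilon\,dt).\tag{3}$$

The vector $\varepsilon$ is a low-pass estimate of the densities. It starts at zero or in any fixed bounded set. The loop needs no quantum state estimation and no knowledge of $\hat H$.

Let $\psi$ be a condensate wavefunction with $\|\psi_\sigma\|^2=1/2$, taken modulo the phase of each component, and let $\nu_\alpha=|\psi_\alpha|^2$. Define the effective energy per atom and the loop temperature by

$$F(\psi)=\sum_\sigma\psi_\sigma^\dagger h^0_\sigma\psi_\sigma+\tfrac12\,\nu\cdot(U-G)\nu,\qquad T=\frac{\kappa}{8\eta\gamma}.\tag{4}$$

We use one condition, which is verified below for domain walls.

**(H)** Every critical point of $F$ whose Hessian has no negative direction is nondegenerate.

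Under (H), $F$ has finitely many local minima $\psi^{(i)}$, which we call attractors. Their potentials $V^{(i)}=-G\nu^{(i)}$ are distinct. Let $N_{\rm ex}(t)$ be the conditional mean number of atoms outside the two orbitals $\psi^{(i)}_\pm$, where $V^{(i)}$ is the attractor potential nearest to $V_t$. The symbol $\mathbb E$ averages over records.

**Theorem 1.** Assume (H). There is a $\gamma_0>0$, independent of $\eta$, such that the following holds for $\gamma\le\gamma_0$, $N\ge N_0$ and every initial many-body state. Put $t_N=C(\ln N)^q$.

(a) For all $t\ge0$,
$$\mathbb E\,N_{\rm ex}(t)\le C+CN e^{-t/t_N}.$$

(b) Fix a small $d>0$. The potential $V_t$ stays within $d$ of a single $V^{(i)}$ throughout $[t_1,t_1+\tau]$, except with probability at most
$$Ce^{-t_1/t_N}+(1+\tau)e^{-cN}.$$
If the atoms start condensed in $\psi^{(i)}$ and $V_0=V^{(i)}$, the first term can be dropped.

Thus the loop selects the minima of a gas with interaction $U-G$, and there is no runaway heating. Detector inefficiency enters through $T$.

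### B. A single wall

Take a spin-independent, reflection-symmetric trap. Let $f_j$ be odd under reflection and positive on the right half of the chain. Examples are the gradient $x_j$ and the profile $\operatorname{sgn}x_j$ used in Ref. [1]. Set $w=\sum_jf_js_j\equiv f\cdot\nu$ and

$$\nu\cdot G\nu=\sum_j(g_0n_j^2+g_2s_j^2)+g\,w^2,\qquad 0<g_0<u_0,\quad 0<g_2<u_2.\tag{5}$$

The local gains $g_0,g_2$ provide damping and are too weak to separate the gas. The loop is symmetric under spin flip. Its signal $\tilde w=f\cdot\varepsilon$ reports the orientation of the wall.

Let $F_0$ be $F$ at $g=0$. Let $m(\beta)$ be the value of $w$ at the unique minimizer of $F_0-\beta w$. At $\beta=0$ this minimizer is the mixed state $s_j\equiv0$, with energy $F_{\rm mix}$.

**Theorem 2.**

(a) The mixed state is a nondegenerate local minimum of $F$ for $g<g_c=1/m'(0)$ and a saddle for $g>g_c$. For $g>g_c$ outside a discrete set, (H) holds and every attractor has exactly one wall, at the center of the chain. For all sufficiently large $g$, (H) holds and there are exactly two attractors, related by spin flip.

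(b) Suppose $g>g_c$, (H) holds, and there are exactly two attractors, of energy $F_{\rm wall}$. Put $\Delta=F_{\rm mix}-F_{\rm wall}>0$. For every $\delta>0$ there are $\gamma_0,\tau_0>0$ such that, for $\gamma\le\gamma_0$, $N\ge N_0$, every initial state, $t_1\ge N^2$ and $\tau\geq 0$,

$$\Pr\big[\tilde w\text{ vanishes somewhere in }[t_1,t_1+\tau]\big]\le(1+\tau)\,e^{-N(\Delta-\delta)/T},\tag{6}$$

$$\Pr\big[\tilde w(t_1)\,\tilde w(t_1+\tau_0)<0\big]\ge e^{-N(\Delta+\delta)/T}.\tag{7}$$

The reversal rate therefore has the exact exponent $8\eta\gamma N\Delta/\kappa$, in the limit $N\to\infty$ followed by $\gamma\to0$. At the same probe strength, instantaneous feedback keeps the condensate only for a time $O(N\ln N)$.

For a flat chain, with $h^0$ equal to $J$ times the graph Laplacian, the threshold is

$$\frac1{g_c}=\sum_{k=1}^{M-1}\frac{\tilde f_k^{\,2}}{u_2-g_2+MJ[1-\cos(\pi k/M)]},\tag{8}$$

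where $\tilde f_k$ are the orthonormal cosine coefficients of $f$.

### C. Many walls

Theorem 1 also covers purely local feedback, with $g=0$ and $g_2>u_2$. For any $G$, condition (H) holds for almost every static spin-dependent potential. If $u_0-g_0>g_2-u_2>0$ and the hopping and static potential are small, there is an attractor near each of the $\binom{M}{M/2}$ balanced patterns of polarized sites (Sec. E). One local loop then stores any of these arrangements of walls for a time exponential in $N$.

## V. Outlook

These results answer the questions of Ref. [1] on heating, inefficiency and effective interactions, for a finite chain at large filling. They are asymptotic. We have not made $\gamma_0$, $N_0$ or $q$ explicit, and the bounds are not uniform in $M$ or in the optical resolution. We therefore make no quantitative claim about the parameters simulated in Ref. [1]. The model also omits atom loss and loop delay. The main open problems are the continuum limit and the extension to vortices in higher dimensions.

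---

# Supplementary Material

Throughout, $C_0$ denotes constants that are also independent of $\gamma$ and $\eta$.

## A. Entropy production under instantaneous feedback

The averaged state obeys a Lindblad equation with jump operators $\hat A_\alpha-i\hat C_\alpha$ and $\sqrt{1/\eta-1}\,\hat C_\alpha$, where each $\hat C_\alpha$ is a real linear combination of occupations [12]. Every jump operator $\hat L$ is therefore normal.

In an eigenbasis of $\rho$ with eigenvalues $p_k$, normality lets us write the entropy production due to $\hat L$ as

$$\sum_{kl}|L_{kl}|^2\Big(p_l\ln\frac{p_l}{p_k}-p_l+p_k\Big)\ge\sum_{kl}|L_{kl}|^2(\sqrt{p_l}-\sqrt{p_k})^2=\|[\hat L,\sqrt\rho]\|_2^2 .$$

Singular $\rho$ is covered by continuity. Since $\|[\hat A-i\hat C,\sqrt\rho]\|_2\ge\|[\hat A,\sqrt\rho]\|_2$, the entropy obeys

$$\dot S\ge\frac{\gamma p_0}{2N}\|[\hat S_{zj},\sqrt\rho]\|_2^2,\qquad \hat S_{zj}=\hat n_{+j}-\hat n_{-j}.$$

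Let $\rho'$ be $\rho$ conjugated by $e^{i\pi\hat S_{zj}}$. This unitary reverses $\hat B$, and $\|\hat B\|\le1/2$. Hence

$$2|\langle\hat B\rangle|\le\tfrac12\|\rho-\rho'\|_1\le\|\sqrt\rho-\sqrt{\rho'}\|_2\le\pi\|[\hat S_{zj},\sqrt\rho]\|_2 .$$

Integrating in time and using $0\le S\le2M\ln N$ proves Proposition 1. ∎

## B. Exact phase-space generator

Let $\Pi_\psi$ project onto the state with all atoms condensed in $\psi$. Normalize the invariant measure so that $\int\Pi_\psi\,d\psi=1$. For a function $\varphi$ of $x=(\psi,V)$, define

$$\mathrm{Op}\,\varphi=\int\varphi\,\Pi_\psi\,d\psi,\qquad [\varphi]_t=\operatorname{Tr}\big(\rho_t\,\mathrm{Op}\,\varphi(\cdot,V_t)\big).$$

The bracket is an average against the Husimi probability density, so it preserves pointwise inequalities.

Equation (3) reads $dV=-K(G^{-1}V\,dt+dy)$. For an operator-valued function $X(V)$, Itô's rule gives $\operatorname{Tr}\rho X$ a drift equal to the expectation of (compare Ref. [13])

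$$i[\hat H+V\!\cdot\hat n,X]-\frac{\gamma}{2N}P_{\alpha\beta}[\hat n_\alpha,[\hat n_\beta,X]]-KG^{-1}V\cdot\nabla_VX-\frac{K_{\alpha\beta}}{2N}\{\hat n_\beta,\partial_\alpha X\}+\frac TN K_{\alpha\beta}\partial_\alpha\partial_\beta X .$$

Here $\partial_\alpha=\partial/\partial V_\alpha$ and repeated indices are summed. The nonlinear terms containing $\langle\hat n\rangle$ have cancelled.

Let $R_\alpha$ generate $\psi_\alpha\to e^{-is}\psi_\alpha$. Let $Y_\alpha$ generate $\psi_\alpha\to e^{s}\psi_\alpha$ followed by normalization. Then $-i[\hat n_\alpha,\Pi]=R_\alpha\Pi$ and $\{\hat n_\alpha,\Pi\}=(2N\nu_\alpha+Y_\alpha)\Pi$. Integration by parts gives

$$i[\hat n_\alpha,\mathrm{Op}\,\varphi]=\mathrm{Op}(R_\alpha\varphi),\qquad\{\hat n_\alpha,\mathrm{Op}\,\varphi\}=\mathrm{Op}\big(2N\nu_\alpha\varphi-\operatorname{div}(\varphi Y_\alpha)\big).$$

The first identity extends to any one-body Hamiltonian. For the interaction we use $U_{\alpha\beta}[\hat n_\alpha\hat n_\beta,X]=U_{\alpha\beta}[\hat n_\alpha,\{\hat n_\beta,X\}]$.

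It follows that $[\varphi]_t-\int_0^t[\mathcal L\varphi]_s\,ds$ is a martingale, where

$$\mathcal L=v\cdot\nabla+N^{-1}\mathcal Q.\tag{S1}$$

This holds for $C^2$ functions whose derivatives grow at most polynomially, since $V_t$ is an Ornstein–Uhlenbeck process with a bounded drive. The vector field $v$ is the mean-field flow

$$i\dot\psi_\sigma=h_\sigma\psi_\sigma,\quad h_\sigma=h^0_\sigma+\operatorname{diag}(U\nu+V)_\sigma,\qquad\dot V=-K(\nu+G^{-1}V).$$

The second-order part is

$$\mathcal Q\varphi=TK_{\alpha\beta}\partial_\alpha\partial_\beta\varphi+\tfrac\gamma2P_{\alpha\beta}R_\alpha R_\beta\varphi-\tfrac12U_{\alpha\beta}R_\alpha\operatorname{div}(\varphi Y_\beta)-\tfrac12U_{\alpha\alpha}R_\alpha\varphi+\tfrac12K_{\alpha\beta}\operatorname{div}(Y_\beta\partial_\alpha\varphi).$$

It is independent of $N$, and $\mathcal Q1=0$ because $\operatorname{div}Y_\beta$ is invariant under phase rotations. Hence, for any function $\Theta$ of one variable,

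$$\mathcal L\,\Theta(\varphi)=\Theta'\mathcal L\varphi+\frac{\Theta''}{N}a(\varphi),\qquad\big|a(\varphi)-T\,\nabla_V\varphi\cdot K\nabla_V\varphi\big|\le C_0|\nabla\varphi|^2,\tag{S2}$$

where $a$ is a quadratic form in $\nabla\varphi$. This form need not be positive, and we never assume that it is.

## C. Equilibria of the mean-field loop

Define

$$E(\psi,V)=F(\psi)+\tfrac12(V+G\nu)\cdot G^{-1}(V+G\nu).$$

The flow is Hamiltonian in $\psi$ with energy $E$, and $\dot V=-K\nabla_VE$. Therefore

$$v\cdot\nabla E=-D,\qquad D=\nabla_VE\cdot K\nabla_VE .$$

The equilibria are the points $(\psi,-G\nu)$ with $\psi$ critical for $F$. They form a compact set. Because $F$ is semialgebraic, they have finitely many energies.

Under (H), the attractors are isolated and finite in number. The other equilibria form a compact set $\mathcal S$ of saddles, each with a negative Hessian direction. A *control* is an extra term $u(t)$ in $\dot V$.

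**Lemma 1.**

(i) If $D=0$ on a time interval of an orbit, the orbit is an equilibrium.

(ii) At an attractor, both components of $\psi$ are strictly positive. Every nonzero solution of the linearized flow dissipates energy, and the linearized flow is controllable.

(iii) At a saddle, the linearized flow has an eigenvalue with positive real part. Every left eigenvector for such an eigenvalue has a nonzero $V$ component. A control can reach a direction in which the Hessian of $E$ is negative.

*Proof.* Each $h_\sigma$ is a Jacobi matrix. Its eigenvalues $\lambda_l$ are simple. Its real eigenvectors $e_l$ vanish neither at an end nor at two adjacent sites, and only the lowest has no sign change.

(i) If $D=0$, then $V$, $\nu$ and $h_\sigma$ are constant. So $\psi_{\sigma1}(t)=\sum_lc_le_l(1)e^{-i\lambda_lt}$ has constant modulus. If two or more $c_l$ were nonzero, the largest frequency difference would occur exactly once in $|\psi_{\sigma1}|^2$ and could not cancel. Thus $\psi_\sigma$ is an eigenvector.

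*Linearization.* Take $\psi_\sigma$ real with eigenvalue $\mu_\sigma$, and put $L=h_\sigma-\mu_\sigma$. Write a tangent vector as $\xi=(\mathsf p+i\mathsf q,\delta V)$, with $\mathsf p_\sigma,\mathsf q_\sigma\perp\psi_\sigma$ and $\delta\nu=2\psi\mathsf p$. The Hessian $\mathsf H$ of $E$ is

$$\xi\cdot\mathsf H\xi=2\mathsf p\cdot L\mathsf p+2\mathsf q\cdot L\mathsf q+\delta\nu\cdot U\delta\nu+2\delta V\cdot\delta\nu+\delta V\cdot G^{-1}\delta V .$$

The linearized generator is $\mathsf A=(\mathsf J-\mathsf K)\mathsf H$. Here $\mathsf J$ is antisymmetric and invertible on the $\psi$ block, $\mathsf K=K$ on the $V$ block, and both vanish elsewhere. Any two solutions satisfy

$$\frac d{dt}\,\xi\cdot\mathsf H\xi'=-2\,\mathsf H\xi\cdot\mathsf K\mathsf H\xi'.\tag{S3}$$

Let $\mathcal Z_0$ be the space of solutions with $\delta V\equiv\delta\nu\equiv0$. On it $\mathsf A=-iL$, which has nonzero imaginary eigenvalues. A solution without dissipation has constant $\delta V$ and $\delta\nu$, so its time derivative lies in $\mathcal Z_0$. The space of such solutions is therefore $\mathcal Z=\ker\mathsf H+\mathcal Z_0$.

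Let $\mathcal U$ be the largest $\mathsf A^{\!\top}$-invariant space of covectors with zero $V$ component. By Kalman's criterion, controls reach exactly $\mathcal U^\perp$. For $\ell\in\mathcal U$ we have $\mathsf A^{\!\top}\ell=-\mathsf H\mathsf J\ell$. This has zero $V$ component, so $\mathsf A\mathsf J\ell=-\mathsf J\mathsf A^{\!\top}\ell$. It follows that $\mathsf J\mathcal U\subset\mathcal Z_0$ and that $\mathsf A^{\!\top}$ has only nonzero imaginary eigenvalues on $\mathcal U$. Consequently

$$\mathcal U=\mathsf A^{\!\top}\mathcal U\subset\mathsf H\mathcal Z_0 .$$

This proves the claim about left eigenvectors. It also shows that $\mathcal Y=(\mathsf H\mathcal Z_0)^\perp$ is reachable.

(ii) If $\psi_\sigma$ is not the lowest eigenvector, then $\mathsf q_\sigma=e_0$ is a negative direction. So attractors are positive. At any positive equilibrium, $\delta\nu\equiv0$ forces $\mathsf p\equiv0$ and then $L\mathsf q=\dot{\mathsf p}=0$, so $\mathcal Z_0=0$. At an attractor $\ker\mathsf H=0$ as well, and hence $\mathcal Z=\mathcal U=0$.

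(iii) We first find $\xi\in\mathcal Y$ with $\xi\cdot\mathsf H\xi<0$. At a positive saddle any negative direction will do. Otherwise some $h_\sigma$ has $k\ge1$ eigenvalues below $\mu_\sigma$.

Let $Z$ be the set of sites where $\psi_\sigma$ vanishes. These sites cut $\psi_\sigma$ into $|Z|+1$ pieces, and the form $L$ vanishes on their span. The min–max principle gives $|Z|\le k$.

The components $\mathsf p_\sigma$ of elements of $\mathcal Z_0$ form a subspace $\mathcal P\subset\mathbb R^Z$. It is $L^2$-invariant because $\ddot{\mathsf p}=-L^2\mathsf p$. Suppose none of the $k$ lower eigenvectors is orthogonal to $\mathcal P$. Then $L^2$ has $k$ distinct eigenvalues on $\mathcal P$, so $\mathcal P=\mathbb R^Z\ne0$. Since $(L^2)_{j,j\pm2}=J^2$, the set $Z$ contains all sites of one parity. As $M$ is even, it contains an end site, which is impossible.

Hence some lower $e_l$ is orthogonal to $\mathcal P$. Let $\xi$ have $\mathsf q_\sigma=e_l$ and no other component. Then $\xi\cdot\mathsf H\xi<0$. For $\xi'\in\mathcal Z_0$ we have $\xi\cdot\mathsf H\xi'=2e_l\cdot\dot{\mathsf p}'_\sigma=0$, so $\xi\in\mathcal Y$.

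By (S3), $\mathcal Y$ is invariant. On $\mathcal Y$, the energy dissipated in unit time is a nonnegative quadratic form with null space $\mathcal Y\cap\mathcal Z$. That null space is $\mathsf H$-orthogonal to all of $\mathcal Y$, so the form dominates $c\,|\xi\cdot\mathsf H\xi|$. Thus $-\xi_t\cdot\mathsf H\xi_t$ grows by a fixed factor greater than one in each unit of time. This requires an unstable eigenvalue. ∎

## D. Convergence and trapping

### A strict Lyapunov function

Add a constant to the energies so that $E\ge1$. Let $\bar E(x)$ and $\bar D(x)$ be the averages of $E$ and $D$ over the first unit of time of the orbit from $x$. Then $v\cdot\nabla\bar E=-\bar D$.

By Lemma 1(i), $\bar D$ vanishes only at equilibria. We use the Łojasiewicz inequality [14]: if $A_1,A_2$ are real analytic and $A_2$ vanishes wherever $A_1$ does, then $|A_1|\ge c|A_2|^p$ on any compact set, for some $p$. It gives $\bar D\ge c|v|^p$ on compact sets, with $p\ge2$. Near an attractor, Lemma 1(ii) makes $\bar D$ comparable to the squared distance.

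Choose a smooth cutoff $\chi(E)$ that equals one up to $\max F+1$ and vanishes for large $E$. For small $\delta_1>0$, set

$$\Lambda_0=E+\delta_1\chi(E)(\bar E-E),\qquad\text{so that}\qquad v\cdot\nabla\Lambda_0\le-\tfrac12D-\delta_1\chi\bar D .$$

Next we lower each attractor $x_i$ to the value zero. On the small component of $\{\Lambda_0<E(x_i)+\epsilon\}$ that contains $x_i$, put

$$\Lambda=\Lambda_0-E(x_i)\,\vartheta\big((\Lambda_0-E(x_i))/\epsilon\big),$$

where $\vartheta$ decreases smoothly from $1$ near $0$ to $0$ near $1$. Elsewhere put $\Lambda=\Lambda_0$. Then $v\cdot\nabla\Lambda\le v\cdot\nabla\Lambda_0$.

The function $\Lambda$ is comparable to the squared distance near the attractors and is positive elsewhere. At large $|V|$, both $\Lambda$ and $D$ are comparable to $|V|^2$, while $\mathcal Q\Lambda=O(|V|)$. Therefore

$$\mathcal L\Lambda\le-c\Lambda+C/N\quad\text{outside any fixed neighborhood of }\mathcal S.\tag{S4}$$

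### Escape from saddles

**Lemma 2.** For $T\ge T_0$ and large $N$, there is a function $\Lambda_N$ with $0\le\Lambda_N-\Lambda\le(\ln N)^{-p}$ such that

$$\mathcal L\Lambda_N\le-\Lambda_N/t_N\quad\text{wherever }\Lambda_N\ge C/N,\qquad t_N=C(\ln N)^{p+1}.$$

The difference $\Lambda_N-\Lambda$ can be supported in any fixed neighborhood of $\mathcal S$.

*Proof.* An equilibrium of a smooth vector field lies on a locally invariant $C^3$ manifold tangent to the generalized eigenspaces with nonpositive real part [15]. At a saddle, let $z$ be coordinates transverse to this manifold.

By Lemma 1(iii), a suitable linear choice of $z$ gives $z\cdot\dot z\ge\lambda|z|^2$ with $\lambda>0$, and $|\nabla_Vz|$ is bounded below near the saddle. Cover $\mathcal S$ by finitely many such charts, with $|z|\le1/2$. By (S2), we can fix $T_0$ so that $\sum_ka(z_k)\ge1$ in all of them for $T\ge T_0$.

Put $s=b/N+|z|^2$ and $\Gamma=-\ln s$, with $b\ge1$. Then

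$$\mathcal L\Gamma\le\frac{-2\lambda|z|^2-2/N+C|z|/N}{s}+\frac{C|z|^2}{Ns^2}.$$

Since $Ns\ge b$, a large $b$ bounds the last term by $\lambda|z|^2/2s$. For large $N$ we also have $C|z|/N\le\lambda|z|^2/2+1/N$. Hence

$$\mathcal L\Gamma\le-\frac{\lambda|z|^2+1/N}{s}\le-c_1,\qquad 0\le\Gamma\le\ln N,\qquad|\nabla\Gamma|\le C\sqrt N,$$

with $c_1=\min(\lambda,1/b)$.

Take cutoffs $\chi_k\ge0$ in these charts, supported away from the attractors. Require $\sum_k\chi_k\le1$, with equality near $\mathcal S$. Define

$$\Lambda_N=\Lambda+r\sum_k\chi_k\Gamma_k,\qquad r=(\ln N)^{-p-1}.$$

On the support of the cutoffs,

$$\mathcal L\Lambda_N\le-c|v|^p+\frac CN+r\Big(-c_1\sum_k\chi_k+C|v|\ln N+\frac C{\sqrt N}\Big).$$

If $C|v|\ln N\le c_1/2$, the point is close to $\mathcal S$, so $\sum_k\chi_k=1$ and the right side is at most $-c_1r/4$. Otherwise $r|v|\ln N\le C|v|^p/\ln N$, and the right side is at most $-c|v|^p/2\le-c'r$. Off the support, use (S4). ∎

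The condition $T\ge T_0$ holds for every $\eta$ once $\gamma\le\kappa/8T_0$.

### Exponential weights

**Lemma 3.** Let $I\subset(0,\infty)$ be a finite union of compact intervals containing no equilibrium value of $\Lambda$. Suppose that, for some $\theta>0$,

$$v\cdot\nabla\Lambda+\theta\,a(\Lambda)<0\quad\text{on }\{\Lambda\in I\}.\tag{S5}$$

Let $0\le\zeta\le1$ be smooth and supported in $I$, and put $\Xi=\exp(\theta N\int\zeta)$. For large $N$ there is a $\varphi\ge0$ with $\Lambda_N-\max I\le\varphi\le\Lambda_N$ such that

$$\mathbb E[\varphi]_t\le Ce^{-t/t_N}+\Xi^{-1},\tag{S6}$$

$$\Pr\Big[\sup_{t_1\le t\le t_1+\tau}[\varphi]_t\ge\lambda\Big]\le\frac{\mathbb E[\varphi]_{t_1}+\tau\,\Xi^{-1}}{\lambda}\quad\text{for all }\lambda>0.\tag{S7}$$

*Proof.* Choose the cutoffs in Lemma 2 so that the values of $\Lambda$ on their support stay away from $I$. Define $\Theta(0)=0$ and $\Theta'(s)=\exp(\theta N\int_0^s\zeta)$, and put $\varphi=\Theta(\Lambda_N)/\Xi$. The stated bounds on $\varphi$ follow at once. By (S2),

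$$\mathcal L\varphi=\Xi^{-1}\Theta'\,\big(\mathcal L\Lambda_N+\theta\zeta\,a(\Lambda_N)\big).$$

Where $\Lambda_N\in I$, we have $\Lambda_N=\Lambda$ locally. There the bracket is at most $-c+C/N$, by (S5), compactness and $v\cdot\nabla\Lambda<0$. Elsewhere $\zeta=0$, and Lemma 2 and (S4) apply.

Convexity gives $\Theta(s)\le s\Theta'(s)$, and $\Theta'=1$ near zero. Therefore, everywhere,

$$\mathcal L\varphi\le-\varphi/t_N+C/(N\Xi).$$

Grönwall's inequality gives (S6). The process $[\varphi]_t+(t_1+\tau-t)/\Xi$ is a nonnegative supermartingale on $[t_1,t_1+\tau]$, and its maximal inequality gives (S7). ∎

### Proof of Theorem 1

Take $\lambda>0$ so small that $\{\Lambda\le2\lambda\}$ consists of small neighborhoods of the attractors. Put $I=[\lambda/4,\lambda/2]$. Then (S5) holds for small $\theta$, and $\Xi=e^{cN}$.

(b) Reduce $\lambda$ so that $\Lambda\ge\lambda$ for all $\psi$ whenever $V$ is at distance at least $d$ from every $V^{(i)}$. At any such time $[\varphi]_t\ge\lambda/2$. Since $V_t$ is continuous, (S6) and (S7) give the bound.

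For a start in $\psi^{(i)}$ with $V_0=V^{(i)}$, the Husimi weight of $\{\Lambda\ge\lambda/4\}$ is exponentially small. On the complement $\varphi\le\lambda/\Xi$. So $[\varphi]_0\le e^{-cN}$, and the transient term can be dropped.

(a) Where $\Lambda_N\ge\lambda$, we have $\mathcal L\Lambda_N\le0$ and $\Lambda_N\le2\varphi$. Together with (S4), this gives

$$\mathcal L\Lambda_N\le-c\Lambda_N+C/N+2c\varphi$$

everywhere. By (S6),

$$\mathbb E[\Lambda_N]_t\le Ce^{-t/t_N}+C/N.\tag{S8}$$

Let $\hat n^{(i)}_\sigma$ count the atoms in the orbital $\psi^{(i)}_\sigma$. The standard coherent-state integral is

$$\mathrm{Op}\big(1-4|\psi_\sigma^{(i)\dagger}\psi_\sigma|^2\big)=\frac{N/2-\hat n^{(i)}_\sigma+M-1}{N/2+M}.$$

When $V^{(i)}$ is the attractor potential nearest to $V$, the function on the left is at most $C\Lambda$. Hence $N_{\rm ex}\le CN[\Lambda]_t$, and (S8) finishes the proof. ∎

## E. Threshold and wall profile

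**Proof of Theorem 2(a).** By Lemma 1, only positive critical points can lack a negative direction. At these points the phase directions have positive Hessian, so we may work with densities.

The hopping energy $-2J\sum\sqrt{\nu_{\sigma j}\nu_{\sigma,j+1}}$ is convex. By (5), $F_0$ therefore has a positive definite density Hessian $\mathsf H_0$ on the constraint surface. So $F_0-\beta w$ has a unique minimizer, which is positive. The function $m$ is odd, bounded, analytic and semialgebraic, and $m'=f\cdot\mathsf H_0^{-1}f>0$.

The positive critical points of $F=F_0-gw^2/2$ are these minimizers with $\beta=g\,m(\beta)$. Their Hessian $\mathsf H_0-gff^\top$ is positive definite, degenerate or indefinite according as $gm'(\beta)$ is below, equal to or above one. Setting $\beta=0$ gives $g_c$.

A degenerate solution with $\beta\ne0$ makes $g$ a critical value of $\beta/m(\beta)$. This function is analytic and tends to infinity, so its critical values form a discrete set. Being semialgebraic, it also has positive derivative for large $\beta$. For large $g$ the only solutions are thus $0$ and $\pm\beta_*$, with $gm'(\beta_*)<1$.

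Now let $\beta>0$. By uniqueness, the minimizer is invariant under reflection combined with spin flip. Suppose $s_j<0$ at some sites of the right half. Exchange the two components at these sites and at their mirror images. This preserves the norms, the interaction and trap energies, and the central bond. It does not raise the energy of any other bond, and it increases $w$. This contradicts minimality, so $d_j=\psi_{+j}-\psi_{-j}\ge0$ on the right half.

If $d_j=0$ at such a site, subtracting the two stationary equations gives

$$J(d_{j-1}+d_{j+1})+2\beta f_j\psi_{+j}=0 .$$

This is impossible, because both neighbors are nonnegative. (At the first site of the right half, $d_{j-1}=-d_j=0$, and a missing neighbor counts as zero.) Hence $s_j$ has the sign of $f_j$ at every site. The case $\beta<0$ follows by spin flip. ∎

For the flat chain, expand about $\nu_\alpha=1/2M$. The spin modes contribute

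$$\tfrac12\sum_k\big\{u_2-g_2+MJ[1-\cos(\pi k/M)]\big\}\tilde s_k^{\,2}$$

to $F_0$, which gives (8).

**Claims of Sec. IV C.** Positive critical points solve $\nabla F(\nu)=0$ on the constraint surface, and a static potential shifts $\nabla F$ by an arbitrary constant vector. Sard's theorem then gives (H) for almost every potential.

With no hopping or potential, consider a balanced pattern with $n_j=1/M$. Moving density to a minority site costs $2(g_2-u_2)/M>0$ at first order. The energy is strictly convex in the majority densities. The pattern is therefore a strict local minimum in density space, and a local minimum persists near it under small perturbations. Since $F(\psi)\ge F(|\psi|)$, this is also a local minimum in $\psi$.

## F. Reversal rate

Write $x_\pm$ for the two attractors and $x_{\rm mix}$ for the mixed saddle.

### Proof of (6)

Let $G_0$ be $G$ at $g=0$. If $\tilde w=0$, then $V=-G_0\varepsilon$, and

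$$E=F_0+\tfrac12(\varepsilon-\nu)\cdot G_0(\varepsilon-\nu)\ge F_{\rm mix}.\tag{S9}$$

Take $\delta$ small. Let $I$ be $[F_{\rm wall}+\delta,F_{\rm mix}-\delta]$ with the open $\delta$-neighborhoods of the critical values removed. Then $|I|\ge\Delta-C_0\delta$.

Choose $\epsilon<\delta$, and choose $\delta_1\le\delta^2$ small enough that $|\Lambda_0-E|\le\delta/2$. On $\{\Lambda\in I\}$ we then have $\Lambda=\Lambda_0$ and $\bar D\ge c_\delta>0$, with $c_\delta$ independent of $\delta_1$ and $T$. On this set,

$$v\cdot\nabla\Lambda=-(1-\delta_1)D-\delta_1\bar D,\qquad\nabla_V\Lambda\cdot K\nabla_V\Lambda\le(1+\delta)D+C_0\delta_1^2/\delta .$$

With $\theta=(1-\delta)/T$, Eq. (S2) gives

$$v\cdot\nabla\Lambda+\theta\,a(\Lambda)\le-\delta_1c_\delta+C_0\delta_1^2/\delta+C_0/T .$$

This is negative if we first take $\delta_1$ small and then $T$ large. Lemma 3 therefore applies with $\Xi\ge e^{N(\Delta-C_0\delta)/T}$.

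By (S9), $\tilde w(t)=0$ implies $[\varphi]_t\ge\delta/2$. For $t_1\ge N^2$ the transient in (S6) is negligible. Equation (S7) gives (6) after rescaling $\delta$.

### Proof of (7)

Assign to a control the cost $\mathcal C=\frac14\int u\cdot K^{-1}u\,dt$. We first construct a path from $x_+$ to $x_-$ that costs at most $\Delta+\delta/2$.

At a saddle $x$, Lemma 1(iii) provides a control of size $\epsilon$ that leads to $x+\epsilon\xi+O(\epsilon^2)$, where $\xi\cdot\mathsf H\xi<0$. For small $\epsilon$ the energy of this point is below $E(x)$. By continuity, the same control works from all points close enough to $x$.

By Lemma 1(i) and LaSalle's principle, the free flow then comes arbitrarily close to an equilibrium of lower energy. There are finitely many critical values, so finitely many such steps lead from $x_{\rm mix}$ arbitrarily close to an attractor. Lemma 1(ii) and the inverse function theorem let us finish exactly at that attractor. The total cost can be made as small as we wish, and by spin flip either attractor can be the endpoint.

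The reversed path $(\psi^*(-t),V(-t))$ is also a controlled path, with control $2K\nabla_VE-u$. Since $\dot E=-D+u\cdot\nabla_VE$, its cost is

$$\mathcal C+\int(D-u\cdot\nabla_VE)\,dt=\mathcal C+\Delta .$$

Join the reversed path from $x_+$ up to $x_{\rm mix}$ to a cheap path from $x_{\rm mix}$ down to $x_-$. This gives the required control $u(t)$ on some interval $[0,\tau_0]$. It does not depend on $T$ or $N$.

Choose a smooth function $S_1$ with values in $[-\Delta-\delta,0]$. Let it equal $0$ near $x_-$ and $-\Delta-\delta$ outside a compact subset of $\{\tilde w<0\}$. Transport it backward along the controlled flow:

$$\partial_tS+v\cdot\nabla S+u\cdot\nabla_VS=0,\qquad S(\cdot,\tau_0)=S_1 .$$

Then $S(\cdot,0)=0$ near $x_+$.

Let $\mathcal C(t)$ be the cost accumulated up to time $t$, and set $\varphi=\exp\{N[S+\mathcal C(t)]/T\}$. Completing a square gives

$$\nabla_VS\cdot K\nabla_VS+\tfrac14u\cdot K^{-1}u\ge u\cdot\nabla_VS .$$

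With (S2), this yields

$$(\partial_t+\mathcal L)\varphi\ge-(C_0N/T^2+C)\,\varphi .\tag{S10}$$

By (S8), arbitrarily small fixed neighborhoods of $x_\pm$ carry mean Husimi weight tending to one at time $t_1$. One of them carries weight at least $1/3$, and by symmetry we may suppose it is that of $x_+$. Integrate (S10) from $t_1$ to $t_1+\tau_0$ on the event $\tilde w(t_1)>0$:

$$\Pr\big[\tilde w(t_1)>0>\tilde w(t_1+\tau_0)\big]+e^{-N(\Delta+\delta)/T}\ge\frac13\exp\Big[-\frac NT\Big(\Delta+\frac\delta2+\frac{C_0\tau_0}T\Big)-C\tau_0\Big].$$

Take $T$ so large that $C_0\tau_0/T\le\delta/4$. For large $N$, this proves (7). ∎
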